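# Non-Standard Gauge-Boson Self-Interactions at Arbitrary Operator Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which contact interactions of $n\ge4$ electroweak vector bosons can be obtained from $SU(2)_L\times U(1)_Y$-invariant operators of dimension at most $d$. The result holds for every $n$ and $d$, with any number of derivatives and with no assumption on $C$, $P$ or $CP$. It concerns tree amplitudes to first order in the operator, and it is independent of the operator basis. A weight is assigned to each isospin component of the high-energy amplitude. These weights give the exact lowest dimension of the interaction, and hence all linear relations among contact couplings at a given dimension. The numbers of quadrilinear couplings that first appear at dimension $8,10,12,14,16,\dots$ are $34,153,311,471,642,\dots$, and we give their generating function. The known equivalence between lowest dimension and global $SU(2)$ symmetry for the trilinear dipole couplings fails in both directions for quadrilinear couplings.

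## 1 Introduction

The data on vector-boson production and scattering agree with the standard electroweak theory. Limits on deviations are usually expressed through gauge-invariant operators of dimension six and eight. Gauge invariance alone does not restrict the self-interactions, since any of them can be made invariant by inserting enough Higgs doublets [1]. All relations among them therefore come from the bound on the dimension.

Grosse-Knetter, Kuss and Schildknecht [2] worked out these relations at dimension six (see also [3]). They showed that the $C$- and $CP$-conserving self-interactions form a three-parameter model, in which the trilinear couplings fix the quadrilinear ones and the anomalous dipole couplings obey

$$x_Z=-x_\gamma\tan\theta_W. \tag{1.1}$$

The same relation follows from global $SU(2)$ symmetry broken only by electromagnetism (the KMSS model [4]). Two further quadrilinear couplings of that model were embedded in [2] at dimension eight.

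The couplings of up to three bosons have since been organized to all orders in the vacuum expectation value [5], and an all-order spurion analysis of three-point amplitudes with fermions is given in [6]. For four or more bosons less is known. The purely quadrilinear operators of dimension eight are classified [7,8]; there are 34. Massive contact amplitudes have been matched to the gauge-invariant theory through dimension eight [9], most recently for up to eight legs [10]. Beyond this, gauge-invariant completions of individual vertices have been tabulated [11]. A completion bounds the dimension only from above, and it does not tell which linear combinations of vertices appear earlier. To our knowledge, the exact dimension and the complete set of relations have not been determined beyond dimension eight.

In the present work we determine both, for any dimension and any number $n\geq4$ of legs. The main point is that the longitudinal bosons do not follow the familiar rule that isospin $I$ costs $2I$ doublets. They follow an asymmetric version of it, which we derive.

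Several ingredients are borrowed. Matching through the high-energy limit is the method of [9,12]. The homological treatment of integration by parts follows the idea of [13]. For transverse bosons our isospin rule is the $SU(2)$ case of the filtration of Kostant and Brylinski [14].

Section 2 fixes the parametrization and states the result. Section 3 finds the number of doublets needed for a given isospin structure. Section 4 shows that integration by parts and field redefinitions cannot lower the resulting dimension. Section 5 treats the quadrilinear couplings explicitly, and section 6 concludes.

## 2 Parametrization of Vector-Boson Contact Interactions

We write the Higgs doublet as a $2\times2$ matrix normalized to its vacuum value,

$$\phi=\Big(1+\frac Hv\Big)\mathbf 1+\frac iv\pi_a\tau_a,\qquad \rho=\det\phi-1,\qquad D_\mu\phi=\partial_\mu\phi+\frac i2gW^a_\mu\tau_a\phi-\frac i2g'B_\mu\phi\tau_3 . \tag{2.1}$$

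In the unitary gauge at $H=0$ one has $D_\mu\phi=\frac i2gV_\mu^a\tau_a$, where $V^{1,2}=W^{1,2}$, $V^3=Z/c_W$ and $c_W=\cos\theta_W$. The symbol $X_{\mu\nu}$ stands for $W^a_{\mu\nu}$ or $B_{\mu\nu}$.

An *operator* is a gauge-invariant and Lorentz-invariant polynomial in $\phi$, $X$ and their covariant derivatives. Its dimension is the largest dimension of its terms, each $\phi$ counting one. Terms of lower dimension, including those of the standard Lagrangian, are allowed. Fermions and gluons do not enter the tree amplitudes of electroweak bosons and are omitted. We allow complex coefficients. Taking hermitian parts shows that complex dimensions below count real couplings.

Consider a neutral Lorentz scalar of degree $n\ge4$ in $V^a_\mu$, the photon field strength and their derivatives. Its on-shell vertices, for all species and polarizations together, form a *contact amplitude* $\mathcal A$. We say that an operator *generates* $\mathcal A$ if, at tree level and to first order in its coefficient,

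- it leaves the masses and all bosonic amplitudes with fewer than $n$ legs unchanged;
- it changes the amplitudes of $n$ vector bosons by $\mathcal A$.

Amplitudes with $n$ legs that include Higgs bosons are left free, as are amplitudes with more legs. The definition refers only to the S-matrix.

Let $E^w$ be the fastest growth of $\mathcal A$ at generic fixed angles. The coefficient of $E^w$, which we call the *leading term*, is a function of massless momenta. For each choice of helicities it is also a tensor in isospin space. A transverse leg carries a label $W^1,W^2,W^3$ or $B$. A longitudinal leg carries a label $1,2,3$, with $Z_L$ as the third state.

We evaluate this tensor on the basis

$$\tau_\uparrow=\frac{\tau_3+i\tau_2}{\sqrt2},\qquad \tau_\downarrow=\frac{\tau_3-i\tau_2}{\sqrt2},\qquad \tau_1,\qquad B, \tag{2.2}$$

which quantizes isospin along the 1-axis instead of the 3-axis. The legs are given the following weights.

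| | $\uparrow$ | $1$ | $\downarrow$ | $B$ |
|---|---|---|---|---|
| transverse | $+1$ | $0$ | $-1$ | $0$ |
| longitudinal | $+1$ | $0$ | $0$ | absent |

The weight $\omega$ of a component is the sum over its legs, and $m$ denotes the number of longitudinal legs. Our main result consists of three statements.

**(A)** *A contact amplitude $\mathcal A\neq0$ has $w\ge n$. Every operator that generates it has dimension at least*

$$D(\mathcal A)=\max\Big\{\,w+n-m+2\max\big(\lceil m/2\rceil,\ \omega\big)\Big\}, \tag{2.3}$$

*where the outer maximum runs over the non-vanishing components of the leading term.*

**(B)** *Some operator of dimension $D(\mathcal A)$ generates a contact amplitude with the same leading term as $\mathcal A$.*

**(C)** *Subtract that amplitude from $\mathcal A$ and repeat. The process terminates, and the lowest dimension at which $\mathcal A$ is generated is the largest $D$ encountered. If $w=n$, it is $D(\mathcal A)$ itself.*

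At dimension $d$, growth like $E^w$ thus requires $d\ge w+n$. The complete set of relations on the leading term is the vanishing of all components with

$$2\omega>d-w-n+m. \tag{2.4}$$

## 3 The Number of Higgs Doublets in a Vertex

Let $c(V_1,\dots,V_m;X_1,\dots,X_{n-m})$ be a non-zero, electrically neutral multilinear form. The $V_i$ are traceless matrices, and the $X_i$ lie in the complexified gauge algebra. In this section $n$ is arbitrary.

An *extension* of $c$ is a gauge-invariant polynomial $\hat c(\phi;\eta_1,\dots,\eta_m;X_1,\dots,X_{n-m})$ that is linear in each $\eta_i$ and $X_i$, and that equals $c$ for $\phi=\mathbf 1$ and traceless $\eta_i$. The matrices $\eta_i$ transform like $\phi$ and stand for its covariant derivatives. The number of doublets is the total degree in $\phi$ and the $\eta_i$. It is even, because $-\mathbf 1\in SU(2)_L$. Multiplying terms by $\det\phi$, we may take $\hat c$ homogeneous.

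**(I)** *The form $c$ has an extension with $2\nu$ doublets if and only if $2\nu\ge m$ and all its components of weight $\omega>\nu$ vanish.*

**Necessity.** The bound $2\nu\ge m$ is clear. A polynomial invariant is also invariant under the complexified group. Hence, for $\det\phi=1$ and traceless $\phi^{-1}\eta_i$,

$$\hat c(\phi;\eta_i;X_i)=c(\phi^{-1}\eta_i;\ \phi^{-1}X_i\phi), \tag{3.1}$$

where $B$ is left unchanged. Take

$$\phi_t=e^{\tau_1\ln t},\qquad \eta_\uparrow=t\tau_\uparrow,\qquad \eta_\downarrow=t\tau_\downarrow,\qquad \eta_{(1)}=\phi_t\tau_1 . \tag{3.2}$$

Since $\tau_1\tau_\uparrow=-\tau_\uparrow=-\tau_\uparrow\tau_1$, with opposite signs for $\tau_\downarrow$, we have

$$\phi_t^{-1}(\eta_\uparrow,\eta_{(1)},\eta_\downarrow)=(t^2\tau_\uparrow,\tau_1,\tau_\downarrow),\qquad \phi_t^{-1}(\tau_\uparrow,\tau_1,\tau_\downarrow)\phi_t=(t^2\tau_\uparrow,\tau_1,t^{-2}\tau_\downarrow). \tag{3.3}$$

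These powers are the origin of the table of weights. On these arguments (3.1) equals $t^{2\omega}$ times the corresponding component of $c$. As $\phi_t$ and the $\eta$'s are $O(t)$, a polynomial with $2\nu$ doublets is $O(t^{2\nu})$. Components with $\omega>\nu$ must therefore vanish.

**Sufficiency.** Some extension always exists. One replaces $\phi^{-1}$ in (3.1) by the adjugate matrix and takes traceless parts. We show that doublets can then be removed two at a time.

Regard $\phi$ as a point of $\mathbb P^3$. Let $\mathcal T$ be the rank-three bundle of matrices $\eta$ annihilated by the differential of $\det\phi$. Its dual is given by

$$0\to\mathcal O(-1)\to\mathcal O^4\to\mathcal T^*\to0 . \tag{3.4}$$

Let $\mathcal E$ be $(\mathcal T^*)^{\otimes m}$ tensored with the constant space of forms in the $X_i$. An extension with $2\nu'$ doublets defines an invariant section of $\mathcal E(2\nu'-m)$.

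The $m$-th tensor power of (3.4) resolves $\mathcal E(k)$ by a complex whose $i$-th term is a sum of copies of $\mathcal O(k-i)$. On $\mathbb P^3$ the only higher cohomology of line bundles is $H^3(\mathcal O(l))$ with $l\le-4$. For $k\ge0$ the terms with $i\le3$ thus have none. It follows that

$$H^{i}(\mathcal E(k))=0\quad(i>0,\ k\ge0), \tag{3.5}$$

and that every section of $\mathcal E(k)$ with $k\geq 0$ comes from a polynomial. For an invariant section the polynomial can be made invariant by averaging over the group.

Now let $c$ satisfy the conditions in (I), and suppose it has an extension with $2\nu'>2\nu$ doublets. As $t\to\infty$, the matrix $\phi_t/t$ tends to $\Pi=(1+\tau_1)/2$, which lies on the quadric $Q=\{\det\phi=0\}$. The three matrices $\eta/t$ tend to a basis of $\mathcal T$ at $\Pi$. On these rescaled arguments $\hat c$ equals $t^{2\omega-2\nu'}$ times a component of $c$, and this tends to zero. The section therefore vanishes at $\Pi$.

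The quadric consists of the rank-one matrices $uz^T$. The complexified $SU(2)_L$ moves $u$ arbitrarily, and the complexified $U(1)_Y$ moves $z=(1,1)$ to any direction with $z_1z_2\ne0$. The orbit of $\Pi$ is thus dense in $Q$, and the section vanishes on all of $Q$.

It is consequently $\det\phi$ times an invariant section of $\mathcal E(2\nu'-2-m)$. Since $2\nu'-2-m\ge0$, the latter comes from an invariant polynomial. This polynomial extends $c$ with two doublets fewer, and (I) follows by repetition.

**The trilinear couplings.** Among the dipole vertices $X^{\mu\nu}V_\mu V_\nu$, the structures $\epsilon_{abc}W^aV^bV^c$ and $B\,\epsilon_{3bc}V^bV^c$ have maximal weight one. They need two doublets and are the two dimension-six operators used in [2] to reproduce the KMSS model. The structure $W^3\epsilon_{3bc}V^bV^c$ has the component $(\uparrow;\uparrow,1)$ of weight two and needs four doublets. Its absence is relation (1.1).

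## 4 The General Dimension-$d$ Model

Statement (I) concerns operators of one particular form. To prove (A), we must exclude that other operators produce the same amplitude at a lower dimension, for example through cancellations between contact and exchange diagrams.

### 4.1 Active Factors

The *order* $w$ of a term is its number of covariant derivatives plus its number of field strengths. The order of an operator is the largest order of its terms. We call the factors $D^k\phi$ ($k\ge1$) and $D^kX$ ($k\ge0$) *active*. A term with $j$ active factors, $m$ of them scalar, and $2\nu$ doublets in all has dimension

$$w+j-m+2\nu. \tag{4.1}$$

Total derivatives and multiples of the standard equations of motion do not affect amplitudes at first order [15]. The relations

$$[D_\mu,D_\nu]\sim X_{\mu\nu},\qquad D^2\phi\sim\rho\,\phi,\qquad D^\mu X_{\mu\nu}\sim\phi D_\nu\phi \tag{4.2}$$

all lower the order without raising the dimension. Up to terms of lower order, the active factors therefore behave as free massless fields. A derivative on the $i$-th factor becomes $p_i=\lambda_i\tilde\lambda_i$, and the two duality components of a field strength become $\tilde\lambda_i\tilde\lambda_i$ and $\lambda_i\lambda_i$.

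The terms of highest order then take the form $\sum\hat c\,K$. Here $\hat c$ is an invariant polynomial as in section 3, and $K$ is a Lorentz scalar of degree $2w$ in the spinors. The polynomial $K$ is *active*: it vanishes when the spinors of any scalar leg are set to zero, before momentum conservation is imposed.

Let $\mathcal I$ be the ideal generated by $\rho$ and the active factors. An operator in $\mathcal I^n$ has no vertex with fewer than $n$ fields, so it generates a contact amplitude. In the unitary gauge $\rho$ is proportional to $H$. Only the terms with exactly $n$ active factors therefore contribute to this amplitude, and only through the values $c$ of $\hat c$ at $\phi=\mathbf1$ and traceless $\eta_i$. Conversely, every contact amplitude is generated by some operator in $\mathcal I^n$, because every neutral form has an extension.

### 4.2 Integration by Parts

Put $P=\sum_ip_i$. We call $K$ *trivial* if $K=P_\mu K^\mu$ with $K^\mu$ active. In that case integration by parts moves the derivative onto the undifferentiated doublets in $\hat c$. Up to lower orders, the result has the same order and dimension and one more active factor.

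**(II)** *Let $K$ be an active Lorentz scalar with $j$ legs and order $w\ge4$. If $j\le3$, it is trivial. If $j\ge4$ and $K$ vanishes for $P=0$, it is trivial up to a multiple of $\epsilon(p_1,p_2,p_3,p_4)$. This exception occurs only for four scalar legs and $w=4$.*

For a set $S$ of legs, let $R_S$ be the space of all spinor polynomials with the prescribed helicities. Let $h_i(S)$ be the Koszul homology, that is, the homology of $R_S\otimes\Lambda^i\mathbb C^4$ under contraction with $P$. Each factor $\mathbb C^4$ is given order one. In particular $h_0(S)=R_S/PR_S$.

The space $M$ of active polynomials fits into an exact sequence

$$0\to M\to R_{\{1,\dots,j\}}\to\bigoplus_{|S|=j-1}R_S\to\bigoplus_{|S|=j-2}R_S\to\cdots . \tag{4.3}$$

Each further map sets the spinors of one scalar leg to zero, with alternating signs. The sequence is exact because it arises from the tensor product of the corresponding surjections for the single legs.

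Split (4.3) into short exact sequences and take their long exact homology sequences. The kernel of $M/PM\to h_0(\{1,\dots,j\})$ is then seen to be built from subquotients of

$$h_i(S),\qquad i\ge1,\quad i+|S|=j. \tag{4.4}$$

All maps preserve the order and are Lorentz covariant.

We next examine the variety $P=0$ for $s$ legs. The strata on which the $\lambda_i$ span two, one or zero dimensions have codimension $4$, $s+1$ and $2s$; the first requires $s\ge2$. The variety thus has codimension $0,2,3,4$ for $s=0$, $1$, $2$ and $s\ge3$. We use two standard facts [16].

- The Koszul homology of four polynomials vanishes in degrees above four minus the codimension of their zero set.
- An irreducible, generically reduced complete intersection has a prime ideal.

The second fact applies for $s\ge4$, since the first stratum is smooth and irreducible and the others have codimension above four. Physical momenta are Zariski dense in this variety.

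*The case $j\ge4$.* By the second fact, a $K$ that vanishes for $P=0$ maps to zero in $h_0$. By the first, all spaces (4.4) vanish except $h_4(\emptyset)$. That space is one-dimensional, has order four and requires four scalar legs. The polynomial $\epsilon(p_1,\dots,p_4)$ accounts for it. Indeed, it vanishes for $P=0$, and it is not trivial, since a trivial polynomial with four active legs has order at least five.

*The case $j\le3$.* It suffices to show that the Lorentz scalars in $h_i(S)$ have order at most three whenever $i\geq0$ and $i+|S|\le3$.

- For $S=\emptyset$ the order is $i\le3$.
- One leg admits no non-zero spinor brackets. The only scalars are $1$ for $i=0$, the vector $p$ for $i=1$, and the two-forms $\lambda\lambda$, $\tilde\lambda\tilde\lambda$ for $i=2$. Their orders are $0,2,3$.
- For $i=0$ and two or three legs, every product $\langle ab\rangle[cd]$ lies in the ideal of $P$, as one sees from the contractions $\langle a|P|b]$. A surviving scalar contains only one kind of bracket. Its order is then the sum of the absolute helicities, which is at most three.
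- For $i=1$ and two legs, the vectors form a free module over $\mathbb C[\langle12\rangle,[12]]$ with basis $\lambda_a\tilde\lambda_b$. Those orthogonal to $P$ are generated by $p_1-p_2$, $\lambda_1\tilde\lambda_2$ and $\lambda_2\tilde\lambda_1$. Multiplied by $[12]$, these are the contractions of $P$ with the two-forms $\tilde\lambda_{(a}\tilde\lambda_{b)}$, and hence boundaries. The same holds for $\langle12\rangle$. Only the generators survive, and they have order two.

This proves (II).

The exceptional polynomial corresponds to the operator $f(\phi)\,\epsilon^{\mu\nu\rho\sigma}\epsilon_{ABCD}D_\mu\phi^AD_\nu\phi^BD_\rho\phi^CD_\sigma\phi^D$, where $A,\dots,D$ label the four components of $\phi$. For homogeneous $f$ and up to terms of lower order, it is proportional to the divergence of $f\,\epsilon^{\mu\nu\rho\sigma}\epsilon_{ABCD}\phi^AD_\nu\phi^BD_\rho\phi^CD_\sigma\phi^D$. It can therefore be removed as well.

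Choose a permutation-invariant complement to the active polynomials that vanish for $P=0$, with basis $K_{j\alpha}$. We apply (II) for increasing $j$; the process stops because $j\le w$. Without raising the dimension, any operator of order $w\ge4$ is brought to the form

$$O=\sum_{j\ge4}\sum_\alpha\hat c_{j\alpha}K_{j\alpha}+\text{terms of lower order}. \tag{4.5}$$

The $K_{j\alpha}$ are linearly independent as $j$-point amplitudes. We take each sum over $\alpha$ to be Bose symmetrized.

### 4.3 Leading Amplitudes

We use the equivalence theorem in its exact form, which holds for gauge-invariant effective Lagrangians [17]. In an $R_\xi$ gauge, each longitudinal leg may be replaced by its Goldstone boson, up to a constant factor, plus a vector leg with polarization $O(M_W/E)$.

Let an operator of order $w\ge3$ leave the masses unchanged, and consider an amplitude with at least four legs at generic fixed angles. The vertex of the operator is $O(E^w)$. Each standard vertex is at most $O(E)$ and comes with one propagator, which is $O(E^{-2})$. Tadpoles and insertions on external lines only give constant shifts and factors. Gauge fields taken from covariant derivatives, or from the non-linear part of a field strength, cost a power of $E$. Hence

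$$\delta\mathcal M=\mathcal M_w+O(E^{w-1}). \tag{4.6}$$

Here $\mathcal M_w$ is the massless contact vertex of the terms of order $w$, with $D\to\partial$ and $\phi$ expanded about $\mathbf 1$. All four components of $\phi$ are probed, three by longitudinal bosons and one by $H$.

**(III)** *Let $\mathcal A\ne0$ be generated by an operator in $\mathcal I^n$ of dimension at most $d$. Then $\mathcal A$ grows like $E^w$ with $w\ge n$. Its leading term is $\sum_\alpha c_\alpha K_{n\alpha}$, where each $c_\alpha$ has an extension with at most $d-w-n+m$ doublets.*

Among the operators in $\mathcal I^n$ of dimension at most $d$ that generate $\mathcal A$, choose one of smallest order $w$. Discard the terms that do not contribute, so that exactly $n$ active factors remain and $w\ge n$.

The steps leading to (4.5) do not leave $\mathcal I^n$, since the right-hand sides of (4.2) and their derivatives lie in $\mathcal I$. The exceptional polynomial can simply be dropped here, because there are only three traceless matrices.

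By (4.6), the coefficient of $E^w$ in $\mathcal A$ is $\sum_\alpha c_\alpha K_{n\alpha}$, up to a non-zero normalization for each helicity configuration. If it vanished, all $c_\alpha$ would vanish. By section 4.1 the terms of order $w$ would then contribute nothing to the *massive* amplitude. We could drop them, contrary to the choice of $w$. The bound on the doublets is (4.1), and (III) is proved.

### 4.4 Generality of the Operators in $\mathcal I^n$

**(IV)** *If an operator of dimension at most $d$ generates $\mathcal A$, then so does an operator in $\mathcal I^n$ of dimension at most $d$.*

Suppose the operator has order $w\ge4$, and write it in the form (4.5). For $4\le r<n$, the vertex $\mathcal M_w$ with $r$ legs must vanish. It is a sum over $j\le r$ and over the choices of $j$ active legs. The other $r-j$ legs are scalars and enter through the derivatives $\partial_\phi^{\,r-j}\hat c_{j\alpha}$ at $\phi=\mathbf1$.

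We show by induction on $j$, at fixed $r$, that these derivatives vanish. Take the helicities of $K_{j\alpha}$ together with $r-j$ further scalars, and set the spinors of the latter to zero. This is allowed, because $\mathcal M_w$ vanishes on the whole complex variety $P=0$. Terms in which one of these soft legs is active drop out. Terms with fewer than $j$ active legs vanish by the induction hypothesis. There remains

$$\sum_\alpha\big(\partial_\phi^{\,r-j}\hat c_{j\alpha}\big)_{\phi=\mathbf 1}K_{j\alpha}=0\qquad\text{for }P=0, \tag{4.7}$$

and the $K_{j\alpha}$ are independent.

Thus, for $j<n$, all derivatives of $\hat c_{j\alpha}$ of order below $n-j$ vanish at $\phi=\mathbf1$. By gauge invariance they vanish on the whole smooth, irreducible hypersurface $\rho=0$. Hence $\hat c_{j\alpha}$ is divisible by $\rho^{\,n-j}$, and the part of order $w$ lies in $\mathcal I^n$.

Subtracting this part changes neither the masses nor the amplitudes with fewer than $n$ legs. We repeat the argument at the next lower order. Up to terms without effect, we finally obtain $O=O'+O''$, where $O'\in\mathcal I^n$ has dimension at most $d$ and $O''$ has order at most three.

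The operator $O''$ generates the difference of two contact amplitudes, which is again a contact amplitude. By (4.6) it is $O(E^3)$. But every contact amplitude comes from some operator in $\mathcal I^n$, so by (III) a non-zero one grows at least like $E^4$. The difference is therefore zero, and $O'$ generates $\mathcal A$.

### 4.5 The Lowest Dimension

Statements (IV), (III) and (I), applied in this order, give (A).

For (B), take any operator in $\mathcal I^n$ that generates $\mathcal A$, in the form found in (III). Keep its terms of order $w$, and replace each $\hat c_\alpha$ by an extension of $c_\alpha$ with the least number of doublets. Since the $K_{n\alpha}$ are independent, a component of the leading term vanishes exactly when it vanishes for all $c_\alpha$. By (I) and (4.1), the new operator has dimension $D(\mathcal A)$. Its leading term is unchanged.

For (C), each subtraction lowers $w$, and a non-zero remainder has $w\ge n$. The process therefore terminates, and the sum of the operators used generates $\mathcal A$.

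Conversely, let $\mathcal A$ be generated at dimension $d$. Then $D(\mathcal A)\le d$ by (A), so the first remainder is also generated at dimension at most $d$. By induction, every $D$ encountered is at most $d$. This completes the proof.

## 5 The Quadrilinear Couplings

### 5.1 The Number of Couplings at Each Dimension

By (A) and (B), the number of independent contact amplitudes generated up to dimension $d$ equals the number of independent leading terms with $D\le d$. We count these for $n=4$.

**Isospin factors.** For given $m$, let $F_\nu$ be the space of neutral forms that have an extension with $2\nu$ doublets, where $\nu\ge\nu_0=\lceil m/2\rceil$. It is the space of invariant sections of $\mathcal E(2\nu-m)$, and $F_4$ contains all neutral forms.

For $\nu>\nu_0$, (3.5) shows that $F_\nu/F_{\nu-1}$ is the invariant part of the Euler characteristic of $\mathcal E(2\nu-m)$ on $Q=\mathbb P^1\times\mathbb P^1$. Here $SU(2)_L$ acts on the first factor and $U(1)_Y$ on the second.

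On $Q$, the bundle $\mathcal O^4$ has the composition factors $\mathcal O(\pm1,\pm1)$. By (3.4), those of $\mathcal T^*(-1)$ are $\mathcal O$, $\mathcal O(-2,0)$ and $\mathcal O(0,-2)$. We therefore meet the bundles $\mathcal O(2\nu-2a,2\nu-2b)$ with $a+b\le m$.

- For $b\le\nu$, the second factor supplies exactly one neutral vector.
- The case $b>\nu$ occurs only for $m=b=4$, $\nu=3$, where the first factor supplies no singlet.
- On the first factor, $\mathcal O(2l)$ combined with the transverse legs supplies $\mu_l-\mu_{l+1}$ singlets, counted with sign. Here $\mu_l$ is the number of transverse states of weight $l$.

Summing these contributions, a permutation $\sigma$ of the legs has trace $\chi_\nu-\chi_{\nu+1}$ on $F_\nu/F_{\nu-1}$, where

$$\sum_l\chi_lz^l=\prod_{\text{transverse cycles}}(z^\ell+2+z^{-\ell})\prod_{\text{longitudinal cycles}}(z^\ell+2) \tag{5.1}$$

and $\ell$ is the length of a cycle of $\sigma$. Its trace $e$ on all neutral forms is the constant term of (5.1) after replacing $z^\ell+2$ by $z^\ell+1+z^{-\ell}$ in the second product. Its trace on $F_\nu$ is thus $e-\chi_{\nu+1}$. In particular, *the number of independent relations at $2\nu$ doublets equals the number of components of weight $\nu+1$.*

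The graded traces are

$$f_\sigma(y)=(e-\chi_{\nu_0+1})\,y^{\nu_0}+\sum_{\nu>\nu_0}(\chi_\nu-\chi_{\nu+1})\,y^\nu . \tag{5.2}$$

Their coefficients, from $y^{\nu_0}$ to $y^4$, are as follows.

| $m$ | cycle type: coefficients |
|---|---|
| 0 | $1^4$: (14,28,20,7,1); $21^2$: (2,4,4,3,1); $2^2$: (6,−4,4,−1,1); $31$: (2,1,−1,1,1); $4$: (2,0,0,−1,1) |
| 1 | $1^3$: (23,19,7,1); $21$: (3,3,3,1); $3$: (2,−2,1,1) |
| 2 | identity: (10,18,7,1); transverse swap: (2,2,3,1); longitudinal swap: (0,4,3,1); both: (0,4,−1,1) |
| 3 | $1^3$: (18,7,1); $21$: (2,3,1); $3$: (0,1,1) |
| 4 | $1^4$: (11,7,1); $21^2$: (1,3,1); $2^2$: (3,−1,1); $31$: (−1,1,1); $4$: (1,−1,1) |

**Kinematic factors.** A massless four-point contact amplitude of given helicities is a fixed spinor structure times a polynomial in $s$ and $t$ [18]. The structures are listed in the next table. For $++++$ the polynomial must have degree at least two.

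An active polynomial with four legs has $w\ge4$. Conversely, all these amplitudes with $w\ge4$ have active representatives. For the configurations with scalars, they are generated by

- $[12][23][31]\,s_{i4}$ for $+++0$;
- $[12][1|p_4|3\rangle[2|p_4|3\rangle$ for $++-0$;
- $[12]^2s_{34}$ and $[12][1|p_3p_4|2]$ for $++00$;
- $[1|p_3|2\rangle[1|p_4|2\rangle$ for $+-00$;
- $[1|p_2p_3|1]\,s_{i4}$ for $+000$;
- $s_{12}s_{34}$ and its permutations for $0000$.

Let $\Gamma$ permute the legs of equal helicity. The structures for $+++0$, $++-0$ and $+000$ are antisymmetric under $\Gamma$, and the others are symmetric.

On polynomials in $s,t$, graded by $y$ per Mandelstam variable, a permutation has trace $(1-y)^{-2}$, $(1-y^2)^{-1}$ or $(1+y+y^2)^{-1}$. The three cases correspond to its acting on $s,t,u$ as the identity, a transposition or a three-cycle. Multiply this trace by the sign of the structure and by $y^{w_0/2}$, where $w_0$ is the order of the structure, and delete the terms below $y^2$. Call the result $k_\sigma(y)$.

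By (4.1), each helicity configuration contributes

$$\frac{y^{(4-m)/2}}{|\Gamma|}\sum_{\sigma\in\Gamma}k_\sigma(y)f_\sigma(y)=\frac{y^4\,(n_0+n_1y+\dots+n_7y^7)}{(1-y^2)(1-y^3)}, \tag{5.3}$$

where $y^{d/2}$ marks dimension $d$. The coefficients are given below. Starred rows are counted twice, for the configuration with reversed helicities.

| helicities | structure | $w_0$ | $n_0,\dots,n_7$ |
|---|---|---|---|
| $++++$ ∗ | $[12][34]/(\langle12\rangle\langle34\rangle)$ | 0 | 5, 9, 10, 4, 1, −2, −4, −1 |
| $+++-$ ∗ | $[12]^2[23]^2\langle24\rangle^2$ | 6 | 0, 4, 11, 18, 21, 13, 3, 0 |
| $++--$ | $[12]^2\langle34\rangle^2$ | 4 | 6, 18, 30, 31, 20, 8, 1, 0 |
| $+++0$ ∗ | $[12][23][31]$ | 3 | 0, 7, 17, 19, 7, 0, 0, 0 |
| $++-0$ ∗ | $[12]^3\langle13\rangle\langle23\rangle$ | 5 | 0, 10, 31, 44, 39, 19, 6, 1 |
| $++00$ ∗ | $[12]^2$ | 2 | 5, 19, 26, 18, 2, −6, −3, −1 |
| $+-00$ | $[1\vert p_3\vert2\rangle^2$ | 4 | 5, 21, 33, 31, 15, 3, 0, 0 |
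| $+000$ ∗ | $[1\vert p_2p_3\vert1]$ | 3 | 0, 6, 10, 8, 3, −1, 0, 0 |
| $0000$ | $1$ | 0 | 3, 4, 4, 0, −3, −1, 0, 0 |

The number $N_d$ of quadrilinear contact couplings that first appear at dimension $d$ is therefore given by

$$\begin{aligned}\sum_dN_d\,y^{d/2}&=\frac{y^4\,(34+153y+277y^2+284y^3+178y^4+56y^5+5y^6-2y^7)}{(1-y^2)(1-y^3)}\\&=34y^4+153y^5+311y^6+471y^7+642y^8+804y^9+\cdots\end{aligned} \tag{5.4}$$

There is no term at dimension six, in agreement with [2]. The first coefficient splits into 16, 15 and 3 couplings with $m=0$, $2$ and $4$. These are the numbers of T-, M- and S-type operators in the dimension-eight basis [8], which checks the count.

### 5.2 Couplings without Additional Derivatives

Consider polynomials of degree $n$ in $V^a_\mu$, $W^a_{\mu\nu}$ and $B_{\mu\nu}$. They have $w=n$, and an active polynomial of order $n$ with $n$ legs cannot be trivial. By (II), the weights can thus be read off directly from the Lagrangian, and (2.3) is the exact dimension. For example, for even $n$, $(V^a_\mu V^{a\mu})^{n/2}$ appears at dimension $2n$, whereas $(Z_\mu Z^\mu)^{n/2}$ requires dimension $3n$.

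For $n=4$, keeping only $w=4$ in (5.3) gives 123 couplings. They are all the quadrilinear contact couplings that grow no faster than $E^4$.

| dimension | 8 | 10 | 12 | 14 | 16 |
|---|---|---|---|---|---|
| new couplings | 34 | 48 | 30 | 8 | 3 |
| remaining relations | 89 | 41 | 11 | 3 | 0 |

Five of them contain no field strength:

$$\mathcal L=a_1(W^+\!\cdot W^-)^2+a_2(W^+\!\cdot W^+)(W^-\!\cdot W^-)+a_3Z^2\,W^+\!\cdot W^-+a_4(Z\cdot W^+)(Z\cdot W^-)+a_5(Z^2)^2 . \tag{5.5}$$

The components of weight three and four each have a single Lorentz structure, so we may find them by taking all $V^a_\mu$ parallel. With $r^2=(V^1)^2+(V^2)^2$ and $z=V^3$, (5.5) becomes

$$\tfrac14(a_1+a_2)\,r^4+\tfrac12c_W^2(a_3+a_4)\,r^2z^2+c_W^4a_5\,z^4 . \tag{5.6}$$

The direction $\tau_\uparrow$ lies on $r^2+z^2=0$. Weight four is absent if (5.6) vanishes there, and weights three and four are both absent if it has a double zero there. The exact conditions are therefore

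$$\begin{aligned}d\le8:&\qquad a_1+a_2=c_W^2(a_3+a_4)=4c_W^4a_5,\\ d\le10:&\qquad a_1+a_2-2c_W^2(a_3+a_4)+4c_W^4a_5=0,\end{aligned} \tag{5.7}$$

and there is no condition at dimension twelve. The first line describes the span of the three known S-type operators. It includes the two isoscalar couplings embedded at dimension eight in [2].

### 5.3 Global $SU(2)$ Symmetry

Call a neutral form *symmetric* if it comes from an isoscalar when each $B$ is regarded as the third component of a triplet. This is the KMSS condition, with the breaking attributed to the hypercharge field.

A symmetric form with $b$ legs of type $B$ has isospin at most $b$ in its other legs. If a non-zero component has $n_\uparrow$ and $n_\downarrow$ legs of the two types, then $n_\uparrow-n_\downarrow\le b$ and $n_\uparrow+n_\downarrow\le n-b$. Hence

$$\omega\le n_\uparrow\le\lfloor n/2\rfloor . \tag{5.8}$$

By (I), every symmetric vertex with $n$ legs has an extension with at most $2\lceil n/2\rceil$ doublets, compared with $2n$ for a general vertex. For the trilinear dipole couplings, (5.8) gives $\omega\le1$ and hence dimension six. This recovers the embedding found in [2].

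For four legs, symmetry and lowest dimension are independent conditions. The isoscalar

$$(W^a_{\mu\nu}V^a_\rho)(W^{b\,\mu\nu}V^{b\,\rho}) \tag{5.9}$$

has a component with two transverse $\uparrow$ legs and two longitudinal $\downarrow$ legs. Its weight is two, so it requires dimension ten. On the other hand, $(\epsilon_{3ab}V^a_\mu V^b_\nu)^2$ is not symmetric, but it satisfies the first line of (5.7) and appears at dimension eight.

## 6 Conclusion

The dimension-six classification of vector-boson self-interactions extends to all dimensions. For any contact interaction of four or more vector bosons, the lowest dimension of a gauge-invariant operator that generates it follows from the weights of its high-energy amplitudes. The lower bound holds in every operator basis and is attained. The relations (2.4) are the complete analogue of the dipole relation (1.1). For quadrilinear couplings, (5.4) counts the independent parameters at each dimension.

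These statements hold at tree level and to first order in the non-standard operator. Loop corrections and products of several insertions are not covered. Within this setting, a violation of (2.4) can only come from operators of dimension above $d$.
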